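\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cof}{\mathcal C}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\colim}{colim}

\title{A short proof that left-induced model structures are combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayeh, Hess, Karpova, K\c{e}dziorek, Riehl and Shipley proved that, under an acyclicity condition, a combinatorial model structure lifts along a left adjoint between locally presentable categories to a combinatorial model structure. The difficulty lies in a theorem of Makkai and Rosick\'y, whose proof uses good colimits, the fat small object argument and elimination of retracts. We prove both theorems without these tools. We equip each cofibration with a presentation as a retract of a cell complex, and observe that the set of cells is a colimit-preserving functor of these data. This reduces the problem to injections of sets, where it is solved by choosing finite zigzags.
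\end{abstract}

\maketitle

\section{Introduction}

For a class $I$ of maps, $I^\boxslash$ and ${}^\boxslash I$ denote the classes of maps with the right and the left lifting property against $I$. We put $\cof(I)={}^\boxslash(I^\boxslash)$, and write $\cell(I)$ for the class of transfinite composites of pushouts of maps in $I$. A functor is \emph{cocontinuous} if it preserves small colimits. A model category is \emph{combinatorial} if it is locally presentable and cofibrantly generated by a pair of sets.

We give a new proof of the main existence theorem of \cite{BHKKRS}.

\begin{mainthm}[{\cite[Theorem 2.23]{BHKKRS}}]\label{A}
Let $\M$ be a combinatorial model category with cofibrations $\Cof$ and weak equivalences $\W$. Let $\C$ be locally presentable and let $U\colon\C\to\M$ be a left adjoint. If
\[(U^{-1}\Cof)^\boxslash\subseteq U^{-1}\W,\]
then $\C$ has a model structure with cofibrations $U^{-1}\Cof$ and weak equivalences $U^{-1}\W$, and this model structure is cofibrantly generated by sets.
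\end{mainthm}

Theorem \ref{A} follows in a few lines from the next result, which \cite{BHKKRS} quotes from Makkai and Rosick\'y. So it is this result that needs a simpler proof.

\begin{mainthm}[{\cite[Theorem 3.2 and Remark 3.8]{MR}}]\label{B}
Let $U\colon\C\to\M$ be a cocontinuous functor between locally presentable categories, and let $I$ be a set of maps in $\M$. There is a set $J$ of maps in $\C$ such that
\[U^{-1}\cof(I)=\cof(J)=\cell(J).\]
\end{mainthm}

\subsection*{Previous proofs}
The proof in \cite{MR} uses the small object argument and the closure of locally presentable categories under limit constructions \cite{Bird,MP}. It needs three further ingredients.
\begin{enumerate}
\item Lurie's theorem on elimination of retracts \cite[A.1.5.12]{HTT}, \cite[Theorem B.1]{MRV}.
\item The fat small object argument, which rewrites cell complexes as good directed colimits, and an analysis of their small subdiagrams \cite[4.11 and 4.19]{MRV}.
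\item A transfinite recursion aligning two good diagrams, with a back-and-forth construction at each successor step, followed by a second back-and-forth construction aligning two pushouts.
\end{enumerate}
The later treatments \cite{Barton,Henry} obtain Theorem \ref{B} from \cite{MR}, and I know of no simpler proof of the full statement.

Lieberman, Rosick\'y and Vasey \cite{LRV} gave a simpler proof, using stable independence, when the cofibrations are coherent and $\aleph_0$-continuous. Cox, Kamsma and Rosick\'y \cite{CKR} repaired a gap in the underlying theorem by means of the fat small object argument. They also characterize cellular generation in terms of partially elementary submodels of the set-theoretic universe, and relate it to cofibrant generation through (1). Finally, Hess, K\c{e}dziorek, Riehl and Shipley \cite{HKRS}, corrected and simplified by Garner, K\c{e}dziorek and Riehl \cite{GKR}, prove existence of left-induced structures for the wider class of accessible model categories. That method produces accessible factorizations but no generating sets, so it does not give the last assertion of Theorem \ref{A}.

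\subsection*{What is new}
The contribution of this paper is a proof of Theorems \ref{A} and \ref{B}, with no extra hypotheses, that uses none of (1)--(3). The new step is a reduction to the case in which the target is $\Set$ and the cofibrations are the injections. What is needed in that case is elementary (Section \ref{sec:sets}). The reduction consists of one definition and the usual cell-by-cell construction of a lift (Section \ref{sec:cert}).

Several ingredients have precedents. Forming a locally presentable category of maps equipped with a witness of being a cofibration is an idea from \cite{BG,GKR}. There the witness refers to a fixed functorial factorization. Here it involves an arbitrary presented cell complex in the sense of \cite[\S10.6]{Hir} (see also \cite{Ath}), and this freedom makes the set of cells cocontinuous. The closing-off argument in Lemma \ref{sets} is in the tradition of Kaplansky \cite{Kap} and the Hill lemma, and its last step resembles \cite[Proposition 4.5]{MRV}. Squares whose corner map is a cofibration, as in Lemma \ref{corner}, are central to \cite{LRV,CKR}.

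\subsection*{Background}
We write $\C^\to$ for the arrow category and $0$ for an initial object. A chain $(Z_\alpha)$ is \emph{continuous} if $Z_\alpha=\colim_{\beta<\alpha}Z_\beta$ at every limit ordinal $\alpha$. The class $\cof(I)$ is closed under coproducts, pushouts, transfinite composites and retracts. We use two standard facts, both of which are also used in \cite{MR}.

\medskip\noindent
\textbf{The small object argument} \cite[Proposition 10.5.16]{Hir}.
For a set $I$ of maps in a locally presentable category, there is an ordinal $\lambda$ such that every map $X\to Y$ factors as $X=Z_0\to Z_\lambda\to Y$, where $Z_\lambda\to Y$ lies in $I^\boxslash$, the chain $(Z_\alpha)_{\alpha\le\lambda}$ is continuous, and each $Z_\alpha\to Z_{\alpha+1}$ is a pushout of a coproduct of maps in $I$. In particular $(\cof(I),I^\boxslash)$ is a weak factorization system, and each map in $\cof(I)$ is a retract of such a map $Z_0\to Z_\lambda$.

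\medskip\noindent
\textbf{Closure properties} \cite{AR,Bird}.
The following categories are locally presentable.
\begin{itemize}
\item[(P1)] Small products of locally presentable categories, and $\M^\D$ for $\M$ locally presentable and $\D$ small.
\item[(P2)] The comma category $F\downarrow G$ of two cocontinuous functors between locally presentable categories.
\item[(P3)] The full subcategory $\E_\theta=\{X\in\E:\theta_X\text{ is invertible}\}$, where $\theta\colon F\to G$ is a natural transformation of cocontinuous functors $\E\to\N$ between locally presentable categories.
\end{itemize}
Colimits are computed componentwise in (P1) and (P2), and as in $\E$ in (P3). For (P1) see \cite[1.54 and 2.67]{AR}. For completeness, the appendix recalls the short proofs of (P2) and (P3).

\section{Functors to sets}\label{sec:sets}

\begin{lem}\label{sets}
Let $\K$ be locally presentable and $V\colon\K\to\Set$ cocontinuous. There is a set $H$ of maps in $\K$ such that $Vh$ is injective for every $h\in H$, and $0\to X$ lies in $\cell(H)$ for every $X\in\K$.
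\end{lem}

\begin{proof}
Choose a set $\mathcal G$ of objects such that every object of $\K$ is a small colimit of objects of $\mathcal G$. Choose an infinite cardinal $\kappa$ with $|VY|\le\kappa$ for all $Y\in\mathcal G$. A colimit depends only on the underlying directed graph of the indexing category, so we index diagrams by graphs. Up to isomorphism, there is only a set of colimits of diagrams in $\mathcal G$ with at most $\kappa$ vertices and edges. Fix representatives, and let $H$ be the set of all maps $h$ between them for which $Vh$ is injective.

Write $X=\colim_{d\in\Gamma}X_d$ with $X_d\in\mathcal G$. For a subgraph $\Delta\subseteq\Gamma$, put $X(\Delta)=\colim_{d\in\Delta}X_d$. Since $V$ is cocontinuous, $VX(\Delta)$ is the set of pairs $(d,x)$ with $d\in\Delta$ and $x\in VX_d$, modulo the equivalence relation generated by $(d,x)\sim(d',VX_e(x))$ for the edges $e\colon d\to d'$ of $\Delta$.

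Choose a representative of each class in $VX(\Gamma)$. For each pair $(d,x)$, choose a finite zigzag of generating relations joining it to the representative of its class. Call a subgraph \emph{closed} if, whenever it contains a vertex $d$, it contains all the vertices and edges used by the zigzags chosen for the pairs $(d,x)$. Then:
\begin{itemize}
\item[(i)] Unions and intersections of closed subgraphs are closed.
\item[(ii)] Every vertex or edge lies in a closed subgraph of size at most $\kappa$. Indeed, each vertex demands at most $\kappa$ finite zigzags, and we can add these in $\omega$ rounds.
\item[(iii)] If $\Delta$ is closed, then $VX(\Delta)\to VX(\Gamma)$ is injective, because two pairs with the same image are joined within $\Delta$ to the same representative. Hence $VX(\Delta)\to VX(\Delta')$ is injective for every subgraph $\Delta'\supseteq\Delta$.
\end{itemize}
Cover $\Gamma$ by a well-ordered family $(\Delta_\beta)_{\beta<\mu}$ of closed subgraphs of size at most $\kappa$, and put $\Gamma_\beta=\bigcup_{\gamma<\beta}\Delta_\gamma$. A cocone on a union of subgraphs is a family of cocones that agree on common vertices. Therefore $(X(\Gamma_\beta))_{\beta\le\mu}$ is a continuous chain from $0$ to $X$, and each square
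\[
\xymatrix{
X(\Gamma_\beta\cap\Delta_\beta)\ar[r]\ar[d]&X(\Gamma_\beta)\ar[d]\\
X(\Delta_\beta)\ar[r]&X(\Gamma_{\beta+1})
}
\]
is a pushout. By (i) and (iii), its left side is isomorphic to a member of $H$.
\end{proof}

\section{Certified maps}\label{sec:cert}

Fix $U\colon\C\to\M$ and $I$ as in Theorem \ref{B}, and let $\lambda$ be the ordinal given by the small object argument for $I$. A \emph{labelled set} is a set $S$ together with a map $i_s\colon D_s\to E_s$ in $I$ for each $s\in S$. Write $i_S\colon D_S\to E_S$ for $\coprod_{s\in S}i_s$. Labelled sets and label-preserving functions form the category $\Set/I\simeq\prod_I\Set$, and $S\mapsto i_S$ is a cocontinuous functor $\Set/I\to\M^\to$.

\begin{defn}
A \emph{certified map} is a map $f\colon A\to B$ in $\C$ together with the following data in $\M$:
\begin{itemize}
\item[(a)] a continuous chain $(Z_\alpha)_{\alpha\le\lambda}$ with $Z_0=UA$, whose composite we denote by $z\colon Z_0\to Z_\lambda$;
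\item[(b)] for each $\alpha<\lambda$, a labelled set $S_\alpha$ of \emph{cells} and a pushout square
\[
\xymatrix{
D_{S_\alpha}\ar[r]\ar[d]_{i_{S_\alpha}}&Z_\alpha\ar[d]\\
E_{S_\alpha}\ar[r]&Z_{\alpha+1};
}
\]
\item[(c)] maps $\sigma\colon UB\to Z_\lambda$ and $\rho\colon Z_\lambda\to UB$ with $\sigma\circ Uf=z$ and $\rho\sigma=1$.
\end{itemize}
A \emph{morphism} $u$ of certified maps consists of a morphism $f\to f'$ in $\C^\to$, a map of chains $(u_\alpha\colon Z_\alpha\to Z'_\alpha)$ with $u_0=U(A\to A')$, and label-preserving functions $S_\alpha\to S'_\alpha$, which together commute with all the maps in (b) and (c).
\end{defn}

Condition (c) exhibits $Uf$ as a retract of $z$. Note that a morphism is allowed to identify cells. Let $\K$ be the category of certified maps. Let
\[P\colon\K\to\C^\to\qquad\text{and}\qquad V\colon\K\to\Set\]
send a certified map to its underlying map $f$ and to its set of cells $\coprod_{\alpha<\lambda}S_\alpha$.

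\begin{lem}\label{cat}
The category $\K$ is locally presentable, and $P$ and $V$ are cocontinuous. Every $f\in U^{-1}\cof(I)$ equals $PX$ for some $X\in\K$.
\end{lem}

\begin{proof}
Form a small category $\D$ by adjoining to the ordinal $\lambda+1$ an object $y$ and arrows $g\colon0\to y$, $\sigma\colon y\to\lambda$ and $\rho\colon\lambda\to y$, subject to $\sigma g=(0\to\lambda)$ and $\rho\sigma=1$. Consider the cocontinuous functors
\[
\C^\to\times\prod_{\alpha<\lambda}\Set/I\ \xrightarrow{\ F\ }\ \M^\to\times\prod_{\alpha<\lambda}\M^\to\ \xleftarrow{\ G\ }\ \M^\D
\]
given by $F(f,(S_\alpha))=(Uf,(i_{S_\alpha}))$ and $G(Z)=(Z(g),(Z_\alpha\to Z_{\alpha+1}))$. By (P1) and (P2), the category $F\downarrow G$ is locally presentable, with componentwise colimits. By definition, $\K$ is equivalent to the full subcategory of $F\downarrow G$ on which the natural maps
\begin{gather*}
UA\to Z_0,\qquad UB\to Z_y,\qquad Z_\alpha\sqcup_{D_{S_\alpha}}E_{S_\alpha}\to Z_{\alpha+1}\quad(\alpha<\lambda),\\
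\colim_{\beta<\alpha}Z_\beta\to Z_\alpha\quad(\alpha\le\lambda\text{ a limit ordinal})
\end{gather*}
are invertible. Their sources and targets are cocontinuous functors $F\downarrow G\to\M$. So (P3) applies, with $\N$ a power of $\M$. Thus $\K$ is locally presentable with componentwise colimits, and $P$ and $V$ preserve these.

If $Uf\in\cof(I)$, factor $Uf=\rho z$ by the small object argument. This supplies (a) and (b). Lifting $Uf$ against $\rho\in I^\boxslash$ gives $\sigma$ with $\sigma\circ Uf=z$ and $\rho\sigma=1$.
\end{proof}

Given arrows $f\colon A\to B$ and $f'\colon A'\to B'$, the \emph{corner} of a morphism $v\colon f\to f'$ is the induced map
\[c(v)\colon A'\sqcup_AB\to B'.\]
The next lemma is the familiar fact that the inclusion of a subcomplex is a cofibration.

\begin{lem}\label{corner}
If $u$ is a morphism of $\K$ and $Vu$ is injective, then $c(Pu)\in U^{-1}\cof(I)$.
\end{lem}

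\begin{proof}
Since $U$ preserves pushouts, $Uc(Pu)$ is the corner of $Uf\to Uf'$. Since $u$ commutes with $\sigma$ and $\rho$, this is a retract of the corner
\[j\colon Z'_0\sqcup_{Z_0}Z_\lambda\to Z'_\lambda\]
of $z\to z'$. So it suffices to lift $j$ against each $p\colon Q\to R$ in $I^\boxslash$.

A lifting problem consists of compatible maps $h_0\colon Z'_0\to Q$, $a\colon Z_\lambda\to Q$ and $b\colon Z'_\lambda\to R$. Write $a_\alpha$ and $b_\alpha$ for the restrictions of $a$ and $b$ to stage $\alpha$, so that $pa_\alpha=b_\alpha u_\alpha$. We extend $h_0$ to a compatible family of maps $h_\alpha\colon Z'_\alpha\to Q$ with
\[h_\alpha u_\alpha=a_\alpha\qquad\text{and}\qquad ph_\alpha=b_\alpha.\]
At limit ordinals, use the continuity of both chains. Given $h_\alpha$, an extension $h_{\alpha+1}$ with $ph_{\alpha+1}=b_{\alpha+1}$ amounts to a diagonal $E_s\to Q$, for each $s\in S'_\alpha$, in
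\[
\xymatrix@C=3pc{
D_s\ar[r]\ar[d]_{i_s}&Z'_\alpha\ar[r]^-{h_\alpha}&Q\ar[d]^p\\
E_s\ar[r]&Z'_{\alpha+1}\ar[r]_-{b_{\alpha+1}}&R.
}
\]
As $Vu$ is injective, we may regard $S_\alpha$ as a subset of $S'_\alpha$. For $s\in S_\alpha$, take the composite of $E_s\to Z_{\alpha+1}$ with $a_{\alpha+1}$. It is a diagonal because $h_\alpha u_\alpha=a_\alpha$ and $pa_{\alpha+1}=b_{\alpha+1}u_{\alpha+1}$. For $s\notin S_\alpha$, take any diagonal; one exists because $p\in I^\boxslash$. Then $h_{\alpha+1}u_{\alpha+1}=a_{\alpha+1}$, since the two sides agree on $Z_\alpha$ and on $E_s$ for each $s\in S_\alpha$. The map $h_\lambda$ is the required lift.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{cat}, we can apply Lemma \ref{sets} to $V\colon\K\to\Set$. Let $H$ be the resulting set, and put
\[J=\{c(Ph):h\in H\}.\]
By Lemma \ref{corner}, $J\subseteq U^{-1}\cof(I)$. The latter class is closed under coproducts, pushouts, transfinite composites and retracts, so
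\[\cell(J)\subseteq\cof(J)\subseteq U^{-1}\cof(I).\]

Conversely, let $f\colon A\to B$ lie in $U^{-1}\cof(I)$, and write $f=PX$. Since $0\to X$ lies in $\cell(H)$ and $P$ is cocontinuous, $0\to f$ is a transfinite composite in $\C^\to$ of pushouts of maps in $PH$. This whole presentation lies over $f$, so we may apply to it the functor
\[T\colon\C^\to/f\to\C,\qquad T(A_1\to B_1)=A\sqcup_{A_1}B_1.\]
This functor preserves pushouts and colimits of nonempty chains, and it sends $0\to f$ to the map $f\colon A\to B$. It sends a morphism $v\colon(A_1\to B_1)\to(A_2\to B_2)$ to
\[A\sqcup_{A_2}(A_2\sqcup_{A_1}B_1)\longrightarrow A\sqcup_{A_2}B_2,\]
which is a pushout of $c(v)$. Hence $f\in\cell(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
This last step is the usual retract argument. Put
\[\Cof'=U^{-1}\Cof,\qquad\W'=U^{-1}\W,\qquad\mathcal F'=(\Cof'\cap\W')^\boxslash.\]
The category $\C$ is bicomplete, being locally presentable. The class $\W'$ contains the identities, is closed under retracts and satisfies 2-out-of-3, because $\W$ does. Apply Theorem \ref{B} to the generating cofibrations and to the generating acyclic cofibrations of $\M$. With the small object argument in $\C$, this shows that $(\Cof',(\Cof')^\boxslash)$ and $(\Cof'\cap\W',\mathcal F')$ are weak factorization systems, each cofibrantly generated by a set.

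It remains to check that $(\Cof')^\boxslash=\mathcal F'\cap\W'$. We have $(\Cof')^\boxslash\subseteq\mathcal F'$ by definition and $(\Cof')^\boxslash\subseteq\W'$ by hypothesis. Conversely, factor $p\in\mathcal F'\cap\W'$ as $p=qj$ with $j\in\Cof'$ and $q\in(\Cof')^\boxslash\subseteq\W'$. By 2-out-of-3, $j\in\Cof'\cap\W'$, so $j$ lifts against $p$. Thus $p$ is a retract of $q$, and $p\in(\Cof')^\boxslash$.
\end{proof}

\begin{rmk}
Theorem 3.2 of \cite{MR} is stated for pseudopullbacks, and that form follows as well. Let $\C$ be the pseudopullback of cocontinuous functors $\M_1\to\N\leftarrow\M_2$ between locally presentable categories, and let $I_k$ be a set of maps in $\M_k$. By (P2) and (P3), $\C$ is locally presentable and the projection $\C\to\M_1\times\M_2$ is cocontinuous. The class $\cof(I_1)\times\cof(I_2)$ is generated by the maps $(i_1,1_0)$ and $(1_0,i_2)$ with $i_k\in I_k$. By Theorem \ref{B}, its preimage in $\C$ is generated by a set.

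Also, the case $U=\mathrm{id}$ of Theorem \ref{B} says that $\cof(I)=\cell(J)$ for some set $J$. So the qualitative form of elimination of retracts, an input to the earlier proof, is here a consequence. Bounds on the presentability rank of the generators can be extracted from the earlier proof \cite{Barton,Henry}. They are not part of Theorems \ref{A} and \ref{B}, and we have not tracked them.
\end{rmk}

\appendix
\section{The closure properties (P2) and (P3)}

These facts and the arguments for them are standard \cite{AR,Bird,MP}.

\begin{proof}[Proof of \textup{(P3)}]
Since $F$ and $G$ are cocontinuous, $\E_\theta$ is closed under colimits in $\E$. Choose an uncountable regular cardinal $\kappa$ such that $\E$ is locally $\kappa$-presentable and $F$ and $G$ preserve $\kappa$-presentable objects \cite[2.19]{AR}. Let $X\in\E_\theta$, and let $\mathcal A$ be the category of $\kappa$-presentable objects over $X$. It is $\kappa$-filtered and essentially small, with colimit $X$.

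For each $x\colon Y\to X$ in $\mathcal A$, there are a map $v\colon Y\to Y'$ in $\mathcal A$ and a map $t\colon GY\to FY'$ with
\[t\theta_Y=Fv\qquad\text{and}\qquad\theta_{Y'}t=Gv.\]
To find them, factor $\theta_X^{-1}\circ Gx$ through some $FY'$, where $Y'$ receives a map from $Y$ in $\mathcal A$. The two equations hold after mapping to $FX$ and $GX$ respectively, so they hold after moving $Y'$ further along $\mathcal A$.

Iterating gives a sequence $Y\to Y'\to Y''\to\cdots$ over $X$. Its colimit is $\kappa$-presentable, and the maps $t$ induce an inverse to $\theta$ there. So every object of $\mathcal A$ maps to one lying in $\E_\theta$. The latter objects therefore form a final, $\kappa$-filtered full subcategory of $\mathcal A$, with colimit $X$. Thus every object of $\E_\theta$ is a $\kappa$-filtered colimit of objects of $\E_\theta$ that are $\kappa$-presentable in $\E$. These are also $\kappa$-presentable in $\E_\theta$, and they form a set up to isomorphism.
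\end{proof}

\begin{proof}[Proof of \textup{(P2)}]
Let $F\colon\mathsf A\to\N$ and $G\colon\mathsf B\to\N$ be the two functors. Let $\E$ be the category of triples $(a,b,n)$ equipped with a cospan $Fa\to n\leftarrow Gb$. It has componentwise colimits. The forgetful functor $\E\to\mathsf A\times\mathsf B\times\N$ is faithful, conservative and cocontinuous, and has the left adjoint $(a,b,n)\mapsto(a,b,Fa\sqcup n\sqcup Gb)$. This left adjoint therefore carries a strong generator of $\kappa$-presentable objects to a strong generator of $\kappa$-presentable objects. A cocomplete category with such a generator is locally presentable \cite[1.20]{AR}. Finally, $F\downarrow G$ is equivalent to the full subcategory of $\E$ on which $Gb\to n$ is invertible, so (P3) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

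\bibitem{Ath} T. Athorne, \emph{The coalgebraic structure of cell complexes}, Theory Appl. Categ. 26 (2012); arXiv:1202.6034.

\bibitem{Barton} R. W. Barton, \emph{A model 2-category of enriched combinatorial premodel categories}, arXiv:2004.12937.

\bibitem{BHKKRS} M. Bayeh, K. Hess, V. Karpova, M. K\c{e}dziorek, E. Riehl and B. Shipley, \emph{Left-induced model structures and diagram categories}, Contemp. Math. 641 (2015); arXiv:1401.3651.

\bibitem{Bird} G. J. Bird, \emph{Limits in 2-categories of locally presentable categories}, Ph.D. thesis, University of Sydney, 1984.

\bibitem{BG} J. Bourke and R. Garner, \emph{Algebraic weak factorisation systems I: accessible AWFS}, J. Pure Appl. Algebra 220 (2016).

\bibitem{CKR} S. Cox, M. Kamsma and J. Rosick\'y, \emph{Cellular generation revisited}, arXiv:2606.11030.

\bibitem{GKR} R. Garner, M. K\c{e}dziorek and E. Riehl, \emph{Lifting accessible model structures}, J. Topol. 13 (2020); arXiv:1802.09889.

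\bibitem{Henry} S. Henry, \emph{Combinatorial and accessible weak model categories}, arXiv:2005.02360.

\bibitem{HKRS} K. Hess, M. K\c{e}dziorek, E. Riehl and B. Shipley, \emph{A necessary and sufficient condition for induced model structures}, J. Topol. 10 (2017); arXiv:1509.08154.

\bibitem{Hir} P. S. Hirschhorn, \emph{Model Categories and Their Localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Kap} I. Kaplansky, \emph{Projective modules}, Ann. of Math. 68 (1958).

\bibitem{LRV} M. Lieberman, J. Rosick\'y and S. Vasey, \emph{Cellular categories and stable independence}, J. Symb. Log. 88 (2023); arXiv:1904.05691.

\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{MP} M. Makkai and R. Par\'e, \emph{Accessible Categories: The Foundations of Categorical Model Theory}, Contemp. Math. 104, Amer. Math. Soc., 1989.

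\bibitem{MR} M. Makkai and J. Rosick\'y, \emph{Cellular categories}, J. Pure Appl. Algebra 218 (2014); arXiv:1304.7572.

\bibitem{MRV} M. Makkai, J. Rosick\'y and L. Vok\v{r}\'{\i}nek, \emph{On a fat small object argument}, Adv. Math. 254 (2014); arXiv:1304.6974.

\end{thebibliography}

\end{document}
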